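\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\M{\mathbb{M}}
\newcommand{\indic}[1]{1_{\{#1\}}}
\newcommand{\D}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title{On Spatial Mutual Service Processes\\ with General File Sizes:\\ Ergodicity and Super-Scalability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peers appear in the Euclidean space according to a Poisson rain, serve each other at a rate depending on their distance, and leave once they have downloaded a file. For exponential file sizes, this is the process with deaths by random connection of Baccelli, Mathieu and Norros. We treat all size distributions with finite mean, including the constant size that motivated the model. We show that the dynamics is an $L^1$ contraction of the residual sizes, and deduce that it has a unique, attracting stationary regime at every arrival rate $\lambda$. We then prove the super-scalability law, according to which the mean latency is asymptotic to an explicit multiple of $\lambda^{-1/2}$. Finally, for bounded rates and sizes with finite moments, we compute the next term. It does not depend on the size distribution, and it corrects the second order approximation proposed in the exponential case.
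\end{abstract}

\section{Introduction}

This paper studies a system of peers in $\R^d$. They are born with space-time intensity $\lambda$, and each needs a random amount of service, its file size, with law $G$ and mean $F$. Two living peers at distance $r$ serve each other at rate $f(r)$, and a peer dies when its file is complete. We write $a=\int f(\|x\|)\D x$.

The model was proposed in \cite{BMN11,BMNV13} to describe peer to peer networks. Its main prediction is \emph{super-scalability}: the mean latency should behave like $\sqrt{F/(\lambda a)}$, and hence decrease with the load. These papers point out that the natural file size is a constant, and use exponential sizes for tractability. Under that assumption, and for bounded $f$, the stationary regime on $\R^d$ was constructed in \cite{BMN14}, where the predicted latency is shown to be a lower bound. Its asymptotic exactness is stated for exponential sizes in \cite{BMN11,BMNV13}, with a sketch of proof. The corrections to it proposed in these papers rest on heuristic closures of the moment equations.

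We prove the following three results.
\begin{itemize}
\item[(i)] For every $\lambda$, every $G$ with finite mean and every non-increasing integrable $f$, there is a unique stationary regime, and it attracts all admissible initial conditions. For bounded $f$, a finite mean is also necessary for a regime of finite intensity to exist (Theorem \ref{thm:main}).
\item[(ii)] In the same generality, super-scalability holds, with an error bound that is uniform in $G$ (Theorem \ref{thm:first}).
\item[(iii)] If $f$ is bounded and $G$ has moments of all orders, the mean latency is
\[
\sqrt{\frac F{\lambda a}}+\frac\kappa\lambda+o\Big(\frac1\lambda\Big),\qquad
\kappa=\frac1{2a(2\pi)^d}\int_{\R^d}\frac{\hat f(\xi)^2}{a+\hat f(\xi)}\D\xi ,
\]
where $\hat f$ is the Fourier transform of $x\mapsto f(\|x\|)$ (Theorem \ref{thm:second}).
\end{itemize}
To our knowledge, (i) is new for all non-exponential sizes, (ii) has no earlier complete proof, and (iii) is new even in the exponential case. As in \cite{BMN14}, we only consider translation invariant laws. We do not obtain a rate of convergence in time, whereas \cite{BMN14} has an exponential one for exponential sizes.

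The construction in \cite{BMN14}, like that of Garcia and Kurtz \cite{GK06}, relies on memoryless clocks: deaths are decided by fair duels, so that the number of discrepancies caused by one point is a supermartingale. With a constant size there are no duels, and the arrivals are the only source of randomness. What replaces the supermartingale is a pathwise fact. Since service is mutual, a discrepancy in residual size can be passed on or cancelled, but never amplified. Similar non-expansiveness properties are known for discrete matching queues \cite{MP17,MBM23}. We also borrow the domination by cubes and the zombie terminology from \cite{BMN14}, the backward scheme from Loynes \cite{Loynes}, and from Liggett \cite{Liggett} the idea of examining couplings in which no discrepancy disappears. Expansions around the mean field for Markovian spatial populations are developed in \cite{Ov14}.

The contraction is proved in Section \ref{sec:coupling}, where we also show that it is strict: three mutual neighbors force a cancellation. It is used in Section \ref{sec:finite} to build the dynamics on compacts of time. Tightness estimates (Section \ref{sec:tight}) then allow us to start from the infinite past (Section \ref{sec:stat}). The contraction also compares the true system with any approximate solution, even one that depends on the future. Section \ref{sec:approx} derives (ii) and (iii) in this way. The approximate solution needed for (iii) is built in the appendix, which ends with a table of notation.

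\section{Model}\label{sec:model}

\subsection{Model Description}

Let $\Psi$ be a Poisson process on $\R^d\times\R\times(0,\infty)$ with intensity $\lambda\D x\D b\,G(\mathrm d\sigma)$, called the rain. A peer $p=(x_p,b_p,\sigma_p)$ has a location, a birth time and a size. Put $f_{pq}=f(\|x_p-x_q\|)$ for $p\ne q$ and $f_{pp}=0$. Two peers are \emph{neighbors} if $f_{pq}>0$.

A \emph{schedule} for a countable set of peers is a family of death times $d_p\in[b_p,\infty]$. It defines the indicators $\chi_p(t)=\indic{b_p\le t<d_p}$ and the \emph{residual sizes}
\begin{equation}\label{eq:w}
w_p(t)=\sigma_p-\int_{-\infty}^t\sum_q f_{pq}\chi_p(u)\chi_q(u)\D u .
\end{equation}
The schedule is a \emph{weak solution} if, for all $p$, $w_p\ge0$ and $w_p(d_p)=0$ when $d_p<\infty$. It is a \emph{solution} if moreover $w_p>0$ on $[b_p,d_p)$. We allow peers of size zero, with $d_p=b_p$. In a weak solution, right-continuity of the indicators gives
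\begin{equation}\label{eq:pos}
f_{pq}\chi_p(t)\chi_q(t)>0\quad\Longrightarrow\quad w_p(t)>0\text{ and }w_q(t)>0 .
\end{equation}
Replacing each $d_p$ by the first zero of $w_p$ in $[b_p,\infty)$ therefore turns a weak solution into a solution, without changing the residuals or the products $f_{pq}\chi_p\chi_q$.

\subsection{Problem Statement}

A random family of marked peers is \emph{translation invariant} if its law is invariant under the translations of $\R^d$, and \emph{stationary} if it is also invariant under time shifts. For such a family we write
\[
\M[X_p]=\E\sum_{p:\,x_p\in[0,1)^d}X_p .
\]
The mass transport principle states that $\M[\sum_qX_{pq}]=\M[\sum_qX_{qp}]$ for non-negative or absolutely summable equivariant $X$. In the stationary case, $\E^0$ is the Palm expectation at a point $p$ of $\Psi$. It obeys the same principle, and $\M[X_p(0)]=\lambda\E^0\int X_p(t)\D t$.

A family of schedules is \emph{non-anticipating} if, for each $t$, the peers born up to $t$ together with their variables $d_p\wedge t$ are independent of the rain after $t$. A \emph{stationary regime} is a stationary, non-anticipating solution for the whole rain, possibly defined on an extension of the probability space. Its intensity is $\beta=\M[\chi_p(0)]$, the latency of $p$ is $L_p=d_p-b_p$, and the mean latency is $W=\E^0L_p=\beta/\lambda$.

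An \emph{admissible initial condition} is a translation invariant set of peers with distinct locations and a common birth time $t_0$, independent of $\Psi$, such that $\M[1+\sigma_p+\sum_qf_{pq}]<\infty$. The empty set is one. A solution \emph{started at $t_0$} is a solution for these peers and the points of $\Psi$ born after $t_0$.

The problem is to construct the stationary regime, to show that it is the limit of the solutions started at $t_0\to-\infty$, and to compute $W$.

\subsection{Assumptions on the Response Function and the Sizes}

\begin{itemize}
\item {\bf Assumption 1}: $f:(0,\infty)\to[0,\infty)$ is non-increasing and $0<a<\infty$.
\item {\bf Assumption 2}: $F<\infty$.
\item {\bf Assumption 3}: $f$ is bounded and $G$ has moments of all orders.
\end{itemize}
Assumptions 1--2 are in force unless stated otherwise. They cover the basic model of \cite{BMNV13}, in which $d=2$ and $f(r)$ is proportional to $1/r$ up to a finite range. Assumption 3 is only used for Theorem \ref{thm:second}.

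We fix $\ell>0$ such that $c:=f(\ell\sqrt d)>0$ and tessellate $\R^d$ into \emph{cubes} of side $\ell$. Two peers of the same cube satisfy $f_{pq}\ge c$. For a cube $C$, we write $p\in C$ for $x_p\in C$.

\section{Coupling of Two Solutions}\label{sec:coupling}

Consider two weak solutions for peers with the same locations and birth times, but possibly different sizes. Primes refer to the second one. At a given time, a peer is \emph{regular} if it is alive in both, a \emph{zombie} if it is alive in the first only, and an \emph{antizombie} if it is alive in the second only. Put $\Delta_p=w_p-w'_p$ and $s_p=\sgn\Delta_p$, with $\sgn0=0$, and define the \emph{dissipation}
\[
\gamma_{pq}=\tfrac12f_{pq}(s_p+s_q)(\chi_p\chi_q-\chi'_p\chi'_q).
\]

\subsection{Contraction}

\begin{lem}\label{lem:contr}
We have $\gamma_{pq}\ge0$ at all times. Moreover:
\begin{enumerate}
\item If the pair is translation invariant, all birth times are non-negative and $\M[(\sigma_p+\sigma'_p)\indic{b_p\le T}]<\infty$, then
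\[
\M\big[|\Delta_p(T)|\indic{b_p\le T}\big]+\int_0^T\M\Big[\sum_q\gamma_{pq}(t)\Big]\D t=\M\big[|\sigma_p-\sigma'_p|\indic{b_p\le T}\big].
\]
\item If the pair is stationary, with the locations and birth times of $\Psi$, and $\E^0(\sigma_p+\sigma'_p)<\infty$, then
\begin{equation}\label{eq:diss}
\M\Big[\sum_q\gamma_{pq}(0)\Big]\le\lambda\,\E^0|\sigma_p-\sigma'_p| .
\end{equation}
Consequently, the numbers $Z$ and $Z'$ of zombies and antizombies in a cube at time $0$ satisfy
\begin{equation}\label{eq:ZZ}
\E[Z(Z-1)+Z'(Z'-1)]\le\frac{\lambda\ell^d}{c}\,\E^0|\sigma_p-\sigma'_p| .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $f_{pq}>0$, $\chi_p\chi_q=1$ and $\chi'_p\chi'_q=0$. One of the two peers, say $p$, has died in the second solution. Then $w'_p=0<w_p$ by \eqref{eq:pos}, so that $s_p=1$ and $s_p+s_q\ge0$. The opposite case is symmetric. Hence $\gamma_{pq}\ge0$.

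By \eqref{eq:w}, $|\Delta_p|$ is absolutely continuous and, for almost all $t$,
\[
\frac{\mathrm d}{\mathrm dt}|\Delta_p|=-\sum_qs_pf_{pq}(\chi_p\chi_q-\chi'_p\chi'_q).
\]
The absolute values of the terms on the right have total integral at most $\sigma_p+\sigma'_p$. We may thus integrate up to $T$, apply $\M$, and use mass transport to replace $s_p$ by $(s_p+s_q)/2$. This gives the first claim. Integrating over all times and applying $\E^0$ gives, in the same way,
\[
\E^0\int\sum_q\gamma_{pq}(t)\D t=\E^0|\sigma_p-\sigma'_p|-\E^0|\Delta_p(\infty)|,
\]
whence \eqref{eq:diss}. Finally, two zombies of the same cube have $s_p=s_q=1$ and so $\gamma_{pq}\ge c$, and likewise for two antizombies.
\end{proof}

\subsection{Couplings without Dissipation}

We say that there is a \emph{conflict} at time $t$ in either of the following cases:
\begin{itemize}
\item[(I)] two neighbors $p,q$ satisfy $\chi_p\chi_q\ne\chi'_p\chi'_q$ and $\Delta_p\Delta_q>0$;
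\item[(II)] a peer $q$ has neighbors $p,r$ with $\chi_p\chi_q>\chi'_p\chi'_q$ and $\chi_r\chi_q<\chi'_r\chi'_q$.
\end{itemize}
In case (II), $q$ is regular, $p$ is a zombie and $r$ is an antizombie, so that $s_p=1$ and $s_r=-1$. Hence conflicts dissipate:
\begin{equation}\label{eq:conf}
\gamma_{pq}=f_{pq}\ \text{ in case (I)},\qquad\gamma_{pq}+\gamma_{rq}\ge f_{pq}\wedge f_{rq}\ \text{ in case (II)}.
\end{equation}

\begin{lem}\label{lem:rigid}
Consider two jointly non-anticipating solutions for the whole rain, with the same sizes. If a.s.\ there is no conflict at almost all times, then the two solutions are a.s.\ equal.
\end{lem}

\begin{proof}
While $q$ is regular, $\Delta_q$ decreases at rate $f_{pq}$ for each zombie $p$ and increases at rate $f_{rq}$ for each antizombie $r$. If $\Delta_q<0$, an antizombie neighbor would create a conflict (I), so $\Delta_q$ cannot increase. It follows that, once $\Delta_q<0$, it stays negative until $d'_q$, and that $d_q<d'_q$ if $d'_q$ is finite.

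We claim that a cube never contains a zombie and two regular peers $q,r$. Otherwise it does so on a time interval. On this interval $\Delta_q,\Delta_r\le0$, as there is no conflict (I). Neither $q$ nor $r$ has an antizombie neighbor, as there is no conflict (II). Thus $\Delta_q$ and $\Delta_r$ decrease at rate at least $c$ and become negative. Say that $d'_q\le d'_r$. This time is finite, since $q$ and $r$ serve each other. On the non-empty interval $[d_q,d'_q)$ we have $\chi_q\chi_r=0$, $\chi'_q\chi'_r=1$ and $\Delta_q\Delta_r>0$. This is a conflict (I), and the claim follows.

Fix a cube. Let $H_j(t)$ be the indicator that, among its peers born strictly before $t$, there are a zombie and at least $j$ regular peers at time $t$. The status of a peer is determined by its two residuals, which are continuous and adapted, so $H_j$ is predictable. Also, if $H_j(t)=1$ then $H_j=1$ on a right neighborhood of $t$. We have shown that $H_2\equiv0$. Since a newborn peer is regular, no birth in the cube takes place when $H_1=1$. By the compensation formula for the rain, $\lambda\ell^d\,\E\int H_1(t)\D t=0$, so $H_1\equiv0$. The same argument then gives $H_0\equiv0$. Hence there are no zombies and, by symmetry, no antizombies.
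\end{proof}

\section{Construction on Finite Time Horizon}\label{sec:finite}

Let $\vartheta(\epsilon)=\sup_uG((u,u+\epsilon])$. It tends to $0$ with $\epsilon$ if $G$ has no atom.

\begin{prop}\label{prop:finite}
For each admissible initial condition, there is a unique translation invariant solution started at $t_0$. Up to any time $t$, it is a function of the peers born up to $t$. Moreover, for $t_0\le u\le t$,
\begin{equation}\label{eq:small}
\M\big[\indic{u<b_p\le t,\ 0<w_p(t)<\epsilon}\big]\le\lambda(t-u)\vartheta(\epsilon).
\end{equation}
\end{prop}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:contr}. For existence, take $t_0=0$, fix $T$, and keep only the peers born up to $T$. They satisfy $\M[\sum_qf_{pq}]<\infty$.

For each $n$, cut $\R^d$ into cells of side $2^n$ by a grid with an independent uniform shift, and switch off the service between different cells. Each cell contains finitely many peers, so its evolution is piecewise linear and well defined. Let $w^n_p$ be the residuals, and let $X^n_p$ be the service that $p$ would get before $T$ from other cells under the resulting schedule. It is at most $T\sum_qf_{pq}$, the sum being over the peers of other cells. So $\M[X^n_p]\to0$ by dominated convergence.

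On $[0,T]$, this schedule is a weak solution of the original model for the sizes $\sigma_p+X^n_p$, with residuals within $X^n_p$ of $w^n_p$. Lemma \ref{lem:contr} gives
\[
\M\big[|w^n_p(t)-w^m_p(t)|\big]\le2\,\M[X^n_p+X^m_p],\qquad t\le T.
\]
The functions $w^n_p$ have the common Lipschitz constant $\sum_qf_{pq}$. Along a subsequence, they hence converge uniformly to limits $w_p$, a.s.\ for all $p$. Let $d_p$ be the first zero of $w_p$.

Two given peers lie in the same cell for all large $n$, by the Borel--Cantelli lemma. Say that $d_p\le d_q$. At any time in $[b_p\vee b_q,d_p)$, both are alive for large $n$. The service they exchange after $d_p$ is at most $w^n_p(d_p)$, which tends to $0$. So we can pass to the limit in \eqref{eq:w} term by term, and then in the sum by dominated convergence. The limit is a solution on $[0,T]$. It does not depend on any finite number of the grid shifts, hence not on the shifts at all, by the zero-one law. The solutions for different $T$ are consistent by uniqueness.

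In a cell, the evolution before the death of $p$ is the same as if $\sigma_p$ were infinite. Let $A$ be the service that $p$ would then have received at time $t$. It is independent of $\sigma_p$, and $0<w^n_p(t)<\epsilon$ means that $A<\sigma_p<A+\epsilon$. Thus \eqref{eq:small} holds for $w^n$, and for $w$ by Fatou's lemma.
\end{proof}

\section{Tightness}\label{sec:tight}

Call $p$ \emph{overdue} at time $t$ if it is alive and $t\ge b_p+\sigma_p/c$.

\begin{lem}\label{lem:over}
In any solution, a cube contains at most one overdue peer at any time. In particular, a stationary solution has $\beta\le\ell^{-d}+\lambda F/c$.
\end{lem}

\begin{proof}
If $p$ and $q$ are alive in the same cube and $b_p\le b_q$, then $q$ has been served at rate at least $c$ since its birth. So it is not overdue.
\end{proof}

From now on, when $t_0$ varies, the initial condition is shifted in time and keeps the same law otherwise. For a point $q$ of the rain, let $\iota_q$ be the total service it gets from initial peers. By mass transport, $\M[\iota_q]$ is at most the value of $\M[\sigma_p]$ for the initial condition, so it is finite.

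\begin{lem}\label{lem:age}
Fix a time $t$ and a cube $C$. The largest age of a peer of $C$ alive at $t$, in the solution started at $t_0$, is tight over $t_0\le t$.
\end{lem}

\begin{proof}
Let $C^\circ$ be the cube of side $\ell/3$ with the same center as $C$. For $q\in\Psi$ located in $C^\circ$, put
\begin{align*}
\Pi_q&=\sum_{C'\ne C}f\big(\tfrac\ell3\vee\dist(C,C')\big)+\sum_{r\in\Psi}f_{qr}\indic{b_r\le b_q+1,\ b_r+\sigma_r/c>b_q},\\
y_q&=c\min\Big(1,\frac{\sigma_q}{c+\Pi_q}\Big).
\end{align*}
These variables depend on $\Psi$ only, and $\Pi_q$ is a.s.\ finite by Assumptions 1--2.

Suppose that $p\in C$ is overdue throughout $[b_q,b_q+1]$. We claim that $p$ receives at least $y_q-\iota_q$ from $q$. This is clear if $q$ lives for one unit of time. Otherwise, by Lemma \ref{lem:over}, the points of the rain other than $p$ serve $q$ at a total rate at most $\Pi_q$. So $\sigma_q\le\iota_q+(f_{pq}+\Pi_q)L_q$, which gives $f_{pq}L_q\ge y_q-\iota_q$.

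Let $Y(u)$ be the sum of the $y_q$ with $t-u\le b_q\le t-1$. By the ergodic theorem, $Y(u)/u$ tends a.s.\ to a positive limit. If $p\in C$ is alive at $t$ with age $u$, then either $\sigma_p>cu/2$ or $p$ is overdue on $[t-u/2,t]$. In both cases
\[
\sigma_p+\sum_{q\in C}\iota_q\ge\min\big(cu/2,\,Y(u/2)\big).
\]
The right-hand side grows linearly in $u$. Since $F<\infty$, the largest size of a point of the rain in $C$ with age in $[0,u]$ is a.s.\ $o(u)$. The sum of the $\iota_q$ and the sizes of the initial peers of $C$ are finite, with laws that do not depend on $t_0$. The result follows.
\end{proof}

\begin{lem}\label{lem:limit}
Let $t_n\to\infty$. Consider finitely many sequences of solutions driven by $\Psi$. In each of them, the $n$-th solution is started at $-t_n-\tau$ from an admissible initial condition, where $\tau\ge0$ and the initial law depend on the sequence only. Along a subsequence, the death times and the residuals of the points of $\Psi$ converge in law, jointly with $\Psi$, to those of weak solutions for the whole rain. These are jointly translation invariant and non-anticipating.
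\end{lem}

\begin{proof}
Enumerate $\Psi$ measurably, and put $d_p=b_p$ for the points born before the start. The death times take their values in a compact product space, so they converge in law jointly with $\Psi$ along a subsequence. Since the law of $\Psi$ is fixed, the convergence is stable \cite{JM81}: it holds for bounded test functions that are measurable in $\Psi$ and continuous in the death times. Translation invariance and non-anticipation are identities between expectations of such functions, so they pass to the limit.

Fix $p$ and $t\ge b_p$. Each term of the sum in \eqref{eq:w}, once integrated, is continuous in the death times. We check that all but finitely many terms have a total that is small in probability, uniformly in large $n$.
\begin{itemize}
\item The initial peers contribute at most $\iota_p$. This tends to $0$ in probability, because $\M[\iota_q\indic{b_q>t_0+u}]$ does not depend on $t_0$ and tends to $0$ as $u\to\infty$.
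\item By Lemma \ref{lem:over}, the rain in a distant cube $C'$ contributes at most
\[
(t-b_p)f(\dist(x_p,C'))\big(1+\#\{q\in C':b_q\le t,\ b_q+\sigma_q/c>b_p\}\big).
\]
These bounds do not depend on $n$ and are a.s.\ summable.
\item In the finitely many other cubes, very old peers are dead at time $b_p$ with high probability, by Lemma \ref{lem:age}.
\end{itemize}
Hence the residuals converge jointly with the death times, and \eqref{eq:w} holds in the limit. The conditions $w_p(t)\ge0$, and $w_p(t)=0$ if $d_p<t$, are closed. So the limits are weak solutions.
\end{proof}

\section{Construction of the Stationary Regime}\label{sec:stat}

\begin{thm}\label{thm:main}
Let Assumption 1 hold and let $\lambda>0$.
\begin{enumerate}
\item If $F<\infty$, there is a stationary regime. It is a function of $\Psi$, any other stationary regime is a.s.\ equal to it, and its intensity is finite.
\item Assume $F<\infty$. Let $w_p$ be the residuals of this regime, and $w^{t_0}_p$ those of the solution started at $t_0$ from an admissible initial condition. For every $t$ and every bounded set $B$,
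\[
\sum_{p:\,x_p\in B,\ b_p\le t}|w^{t_0}_p(t)-w_p(t)|\longrightarrow0\quad\text{in probability as }t_0\to-\infty,
\]
where a peer that is absent from a system has residual $0$ in it. If $G$ has no atom, the two systems have the same living peers in $B$ at time $t$ with probability tending to $1$.
\item If $F=\infty$ and $f$ is bounded, there is no stationary regime of finite intensity.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Uniqueness.} Realize two stationary regimes with the same rain, conditionally independently given $\Psi$. The pair is stationary. It is also non-anticipating, because the conditional law of each history up to $t$ depends only on the rain up to $t$. By \eqref{eq:diss} the dissipation vanishes at almost all times. By \eqref{eq:conf} and Lemma \ref{lem:rigid}, the two regimes are equal. Applied to two copies of one regime, this shows that it is a function of $\Psi$. Its intensity is finite by Lemma \ref{lem:over}.

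\emph{Existence.} Let $t_n\to\infty$, and take as reference the solution started empty at $-t_n$. Compare it with either
\begin{itemize}
\item[(a)] the solution started empty at $-t_n-\tau$, for a fixed $\tau>0$, or
\item[(b)] the solution started at $-t_n$ from a given admissible initial condition.
\end{itemize}
Give size $0$ in the reference system to the peers that it lacks. By Lemma \ref{lem:contr}, the integral over all times of $\M[\sum_q\gamma_{pq}]$ is finite: it is at most $\lambda F\tau$ in case (a), and at most the initial value of $\M[\sigma_p]$ in case (b). The integrand depends on $n$ only through a time shift by $t_n$. Its integral over any fixed interval therefore tends to $0$.

By \eqref{eq:conf}, the time that a given pair or triple of points of $\Psi$ spends in conflict during a bounded interval then tends to $0$ in probability. This time is lower semicontinuous under convergence of the death times and pointwise convergence of the residuals, by Fatou's lemma. Thus any limit pair given by Lemma \ref{lem:limit} has no conflict at almost all times. Turning the two weak solutions into solutions changes neither the conflicts nor the non-anticipation. By Lemma \ref{lem:rigid}, the two limits have the same residuals.

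Fix a subsequence along which the reference solutions converge. The solutions (a) have the laws of the reference solutions shifted in time by $\tau$, and we have just shown that they have the same limit. So the joint law of this limit and $\Psi$ is invariant under all time shifts. The limit is a stationary regime.

\emph{Convergence.} By the comparison (b), every subsequential limit of the residuals $w^{-t_n}_p$ is the family of residuals of the stationary regime. Stable convergence to a function of $\Psi$ is convergence in probability. Hence $w^{t_0}_p(t)\to w_p(t)$ in probability for each point $p$ of $\Psi$. By Lemma \ref{lem:age}, only finitely many peers matter in the sum, up to an event of arbitrarily small probability. If $G$ has no atom, \eqref{eq:small} shows that $\P(0<w_p^{t_0}(t)<\epsilon)$ is small with $\epsilon$, uniformly in $t_0$. So the indicators of $w^{t_0}_p(t)>0$ converge as well.

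\emph{Necessity.} Suppose that $f$ is bounded and $\beta<\infty$. The service rate of every peer of a cube $C$ at time $t$ is at most
\[
V(t)=\sum_{C'}f(\dist(C,C')+)\sum_{q\in C'}\chi_q(t).
\]
This is a stationary process with finite mean. By the ergodic theorem, there is a finite random $m$ with $\int_{-u}^0V(t)\D t\le mu$ for all $u\ge1$. If $F=\infty$, then a.s., for every $m$, infinitely many peers of $C$ have $b_p\le-1$ and $\sigma_p>m|b_p|$. They are all alive at time $0$, which contradicts $\beta<\infty$.
\end{proof}

\section{Bounds and Approximations}\label{sec:approx}

The fluid heuristic of \cite{BMNV13} predicts the intensity, the service rate and the mean latency
\[
N=\sqrt{\lambda F/a},\qquad\mu=aN,\qquad W_f=F/\mu=N/\lambda .
\]
Our method is the following. Choose any stationary latencies $\widehat L_p\ge0$, and let $\widehat\sigma_p$ be the total service that $p$ receives under the schedule $b_p+\widehat L_p$. This schedule is a weak solution for the sizes $\widehat\sigma_p$, so \eqref{eq:ZZ} compares it with the true one. For this comparison,
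\begin{equation}\label{eq:little}
\lambda\,\E^0|L_p-\widehat L_p|=\ell^{-d}\,\E(Z+Z').
\end{equation}

Non-anticipation plays no role here, and the results of this section hold for every stationary solution. In particular they hold for the regime of \cite{BMN14}. Indeed, define the size of a point of that regime as its death rate integrated over its life. Given the births, these variables are independent unit exponentials, by Meyer's time change theorem \cite{Meyer}.

\subsection{First Order Approximation}

For a Poisson process $\Phi$ of intensity $N$ on $\R^d$, let
\[
\eta(N)=\E\Big|\frac1{aN}\sum_{x\in\Phi}f(\|x\|)-1\Big| .
\]
The variance gives $\eta(N)\le\|f\|_{L^2(\R^d)}/(a\sqrt N)$. By truncating $f$, we get $\eta(N)\to0$ under Assumption 1 alone.

\begin{thm}[Super-scalability]\label{thm:first}
Under Assumptions 1--2, every stationary solution satisfies
\[
\E^0\Big|\frac{L_p}{W_f}-\frac{\sigma_p}F\Big|\le\frac2{N\ell^d}+2\sqrt{\frac{a\,\eta(N)}{c\,\ell^d}} .
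\]
In particular $W/W_f=\beta/N\to1$ as $\lambda F\to\infty$, uniformly in $G$.
\end{thm}

\begin{proof}
Take $\widehat L_p=\sigma_p/\mu$. Under the Palm probability, the peers other than $p$ that are alive in this schedule form, at each time, a Poisson process of intensity $\lambda F/\mu=N$, independent of $\sigma_p$. The service rate of $p$ thus differs from $\mu$ by $\mu\eta(N)$ on average, and $\E^0|\widehat\sigma_p-\sigma_p|\le F\eta(N)$. Since $\lambda F=aN^2$, \eqref{eq:ZZ} and Jensen's inequality show that $\E Z$ and $\E Z'$ are at most $1+N\sqrt{\ell^da\eta(N)/c}$. It remains to divide \eqref{eq:little} by $\lambda W_f=N$.
\end{proof}

\subsection{Second Order Approximation}

Let $k(x)=f(\|x\|)/a$, with $f(0)=f(0+)$. This is an even probability density. Its Fourier transform $\hat k=\hat f/a$ is real and continuous, vanishes at infinity, and satisfies $|\hat k(\xi)|<1$ for $\xi\ne0$. So $1+\hat k$ is bounded away from $0$. Under Assumption 3, $\hat k\in L^2$, and
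\[
\kappa=\frac1{2(2\pi)^d}\int_{\R^d}\frac{\hat k(\xi)^2}{1+\hat k(\xi)}\D\xi\in(0,\infty).
\]

\begin{thm}\label{thm:second}
Let Assumptions 1--3 hold, with $f$ and $G$ fixed. As $\lambda\to\infty$, every stationary solution satisfies
\[
\beta=\sqrt{\frac{\lambda F}a}+\kappa+o(1),\qquad W=\sqrt{\frac F{\lambda a}}+\frac\kappa\lambda+o\Big(\frac1\lambda\Big).
\]
\end{thm}

For the proof, we measure sizes in units of $F$ and time in units of $W_f$. The sizes then have mean $1$, the rain has intensity $N$, and the rate between two peers is $k_{pq}/N$, where $k_{pq}=k(x_p-x_q)$ for $p\ne q$. The value of $\beta$ is unchanged. We put $e_p=b_p+\sigma_p$ and $J_p=[b_p,e_p)$. For random marks, $X=O(\epsilon_N)$ means that $X_p/\epsilon_N$ is bounded in $L^n(\P^0)$ for every finite $n$. The following is proved in the appendix.

\begin{prop}\label{prop:approx}
In these units, there are stationary latencies $\widehat L_p\ge0$, functions of $\Psi$, such that
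\[
\widehat L-\sigma=O(N^{-1/2}),\qquad\E^0|\widehat\sigma_p-\sigma_p|=o(1/N),\qquad\E^0\widehat L_p=1+\frac\kappa N+o(1/N).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Let $\chi$, $\widehat\chi$ and $\chi^0$ be the indicators, at time $0$, of the true solution, of the schedule of Proposition \ref{prop:approx}, and of the intervals $J_p$. The intensity of $\widehat\chi$ is $\widehat\beta=N+\kappa+o(1)$, so we must show that $\beta-\widehat\beta\to0$.

For a family $u=(u_p)$, let $\|u\|$ be the $L^2$ norm of $\sum_{p\in C}|u_p|$. Consider the symmetric form $Q(u,v)=\M[\sum_{q\ne p}k_{pq}u_pv_q]$. As $k$ is bounded, radially non-increasing and integrable, summing over cubes gives $|Q(u,v)|\le\mathrm{const}\,\|u\|\,\|v\|$. We need three estimates.

First, let $u=\chi-\widehat\chi$. In the present units, the right-hand side of \eqref{eq:ZZ} is a constant times $N^2\E^0|\widehat\sigma_p-\sigma_p|$, which is $o(N)$. Hence
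\begin{equation}\label{eq:u}
\|u\|^2=\E(Z+Z')^2=o(N).
\end{equation}

Second, $\|\widehat\chi-\chi^0\|^2=O(N)$. To see this, put $Y_q=1+\sqrt N|\widehat L_q-\sigma_q|$, which is $O(1)$, and $\varrho_q=(1+\sqrt N|e_q|)^{-2}$. Then $|\widehat\chi_q-\chi^0_q|\le\varrho_qY_q^2$. With all sums over $q\in C$, H\"older's inequality and Campbell's formula give
\[
\E\Big(\sum\varrho_qY_q^2\Big)^2\le\Big(\E\Big(\sum\varrho_q\Big)^3\Big)^{1/2}\Big(\E\sum\varrho_qY_q^8\Big)^{1/2}=O(N^{3/4})\,O(N^{1/4}).
\]

Third, the variable $\Theta=\sup_{x\in C}|\sum_qk(x-x_q)\chi^0_q-N|$ has $\E\Theta^2=O(N)$. Indeed, the peers with $\chi^0_q=1$ form a Poisson process of intensity $N$, and $k=\int_0^{k(0)}\indic{k>s}\D s$, where $\{k>s\}$ is a ball of some radius $r_s$. Balls form a Vapnik--Chervonenkis class. So the largest deviation from its mean of the number of points in a ball contained in a region of volume $v$ has second moment at most $\mathrm{const}\,Nv$ \cite[Theorem 2.14.1]{VW}. We conclude by Minkowski's inequality, since $\int_0^{k(0)}(r_s+\ell\sqrt d)^{d/2}\D s<\infty$.

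Every peer eventually receives its size, so
\[
Q(\chi,\chi)=N^2,\qquad Q(\widehat\chi,\widehat\chi)=N^2\E^0\widehat\sigma_p=N^2+o(N).
\]
Subtracting, we get
\[
2Q(u,\chi^0)+2Q(u,\widehat\chi-\chi^0)+Q(u,u)=o(N).
\]
The last two terms on the left are $o(N)$ by the first two estimates. Moreover,
\[
|Q(u,\chi^0)-N(\beta-\widehat\beta)|\le\ell^{-d}\,\E[(Z+Z')(\Theta+k(0))]=o(N).
\]
Hence $\beta-\widehat\beta\to0$.
\end{proof}

\begin{rem}
The second order approximation of \cite{BMN14}, where $F=1$, is $\widehat\beta_2=\lambda/\widehat\mu_2$, with $\widehat\mu_2=\lambda\int f/(f+\widehat\mu_2)\D x$. Expanding it gives $\widehat\beta_2=N+\frac12\int k^2\D x+o(1)$. This amounts to omitting the denominator $1+\hat k$ in $\kappa$. For a Gaussian $f$ in the plane, the true correction is $2(1-\ln2)\approx0.61$ times the approximate one.
\end{rem}

\begin{rem}
As a check, take $f$ constant on a torus of unit volume. Only the mode $\xi=0$ contributes, and the analogue of $\kappa$ is $1/4$. This agrees with the exact mean $NI_0(2N)/I_1(2N)$ found for that example in \cite{BMN11}, where $I_0$ and $I_1$ are the modified Bessel functions.
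\end{rem}

\section{Appendix}

\subsection{Proof of Proposition \ref{prop:approx}}

We linearize the service around the schedule $d_p=e_p$ and apply two Newton steps. Let $\nu=\mathrm dx\D b\,G(\mathrm d\sigma)$, so that the rain has intensity $N\nu$.

\paragraph{Kernels.}
For an equivariant, possibly random, kernel $A(p,q)$ and marks $X$, put $(AX)_p=N^{-1}\sum_{q\ne p}A(p,q)X_q$. Let $A^{\rm r}=|A|1$ and $A^{\rm c}=|A^T|1$ be the row and column averages. H\"older's inequality gives $|AX|^n\le(A^{\rm r})^{n-1/2}(|A|\,|X|^{2n})^{1/2}$. By Cauchy--Schwarz and mass transport,
\begin{equation}\label{eq:holder}
\E^0|AX|^n\le\big(\E^0(A^{\rm r})^{2n-1}\big)^{1/2}\big(\E^0[A^{\rm c}|X|^{2n}]\big)^{1/2}.
\end{equation}
We call $A$ \emph{bounded} if $A^{\rm r}$ and $A^{\rm c}$ are $O(1)$. In this case, $X=O(\epsilon_N)$ implies $AX=O(\epsilon_N)$.

A deterministic kernel is \emph{tame} if both $|A(p,q)|$ and $\int|A(p,q)|\D x_q\D b_q$ are at most a fixed polynomial in $\sigma_p,\sigma_q$. Tame kernels are stable under transposition and under the composition $(A\circ B)(p,q)=\int A(p,r)B(r,q)\nu(\mathrm dr)$. For deterministic $A$, the $j$-th cumulant of $(A1)_p$ given $\sigma_p$ is $N^{1-j}\int A(p,q)^j\nu(\mathrm dq)$. So a tame kernel is bounded, and
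\[
(A1)_p=\int A(p,q)\nu(\mathrm dq)+O(N^{-1/2}).
\]
The same cumulant formula shows that the kernel
\begin{equation}\label{eq:peak}
k_{pq}\sqrt N\,(1+\sqrt N|u|)^{-2}
\end{equation}
is bounded when $u$ is one of $e_p-b_q$, $e_q-b_p$ and $e_p-e_q$.

\paragraph{Expansion of the service.}
For marks $X$, put $d_p=e_p+X_p$ and
\[
T(X)_p=\frac1{2N}\sum_{q\ne p}k_{pq}\big(|d_p-b_q|+|d_q-b_p|-|d_p-d_q|-|b_p-b_q|\big).
\]
If $\sigma+X\ge0$, the bracket is twice the overlap of the two lives, so $T(X)_p$ is the service received by $p$. Let $\psi(u,z)=|u+z|-|u|-z\sgn u$, and define the tame kernel $K(p,q)=k_{pq}\indic{e_q\in J_p}$. Then
\begin{equation}\label{eq:T}
T(X)=\sigma+\zeta+X+KX+(K^T1-1)X+\mathcal R(X),
\end{equation}
where $\zeta_p=N^{-1}\sum_{q\ne p}k_{pq}|J_p\cap J_q|-\sigma_p$ is centered, $K^T1-1=O(N^{-1/2})$, and
\[
\mathcal R(X)_p=\frac1{2N}\sum_{q\ne p}k_{pq}\big[\psi(e_p-b_q,X_p)+\psi(e_q-b_p,X_q)-\psi(e_p-e_q,X_p-X_q)\big].
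\]
For $u\ne0$, the function $\psi(u,\cdot)$ is $2$-Lipschitz and vanishes on $[-|u|,|u|]$. Hence
\begin{equation}\label{eq:psi}
|\psi(u,z)-\psi(u,z')|\le2|z-z'|\,\frac{(1+\sqrt N(|z|\vee|z'|))^2}{(1+\sqrt N|u|)^2}.
\end{equation}
Since the kernels \eqref{eq:peak} are bounded, it follows that, for $X,X'=O(N^{-1/2})$,
\begin{equation}\label{eq:R}
X-X'=O(\epsilon_N)\quad\Longrightarrow\quad\mathcal R(X)-\mathcal R(X')=O(\epsilon_NN^{-1/2}).
\end{equation}

\paragraph{The linear equation.}
Let $\bar G(t)=G((t,\infty))\indic{t>0}$ and $P(x,t)=k(x)\bar G(t)$. These are probability densities. If $X(q)=\int_{J_q}m(x_q,t)\D t$ for some field $m$, then Fubini's theorem gives
\[
\int K(p,q)X(q)\nu(\mathrm dq)=\int_{J_p}(P*m)(x_p,t)\D t .
\]
The transform of $P$ is $\hat k(\xi)\Gamma(\omega)$, with $\Gamma(\omega)=\int e^{-i\omega t}\bar G(t)\D t$. It never equals $-1$. By Wiener's lemma, there is $R\in L^1(\R^{d+1})$ such that $m\mapsto m-R*m$ is the inverse of $m\mapsto m+P*m$.

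Let $m_q$ and $n_q$ be the images under this inverse of the function $k(x-x_q)\indic{t\in J_q}$ and of the measure $k(x-x_q)\D x\,\delta_{e_q}(\mathrm dt)$, respectively. Put
\[
g(p,q)=-\int_{J_p}m_q(x_p,t)\D t,\qquad h(p,q)=\int_{J_p}n_q(x_p,\mathrm dt).
\]
Since $k$ is bounded and $k$ and $R$ are integrable, $g(p,q)/\sigma_p$ and $h$ are tame. By construction,
\begin{equation}\label{eq:gh}
g+K\circ g=-k_{pq}|J_p\cap J_q|,\qquad h+K\circ h=K .
\end{equation}

\paragraph{First step.}
Let $\delta_p=(g1)_p-\int g(p,q)\nu(\mathrm dq)$. Then $\E^0\delta_p=0$ and $\delta/\sigma=O(N^{-1/2})$. We claim that
\begin{equation}\label{eq:rho}
\rho:=T(\delta)-\sigma=O(1/N).
\end{equation}
The last two terms in \eqref{eq:T} are $O(1/N)$, by \eqref{eq:R} with $X'=0$. The first identity in \eqref{eq:gh} gives
\[
(\zeta+\delta+K\delta)_p=N^{-2}\mathcal I_p+N^{-2}\sum_{q\ne p}K(p,q)g(q,p),
\]
where $\mathcal I_p$ is the double Wiener--It\^o integral of $(q,r)\mapsto K(p,q)g(q,r)$ with respect to the rain without $p$. The last term is $O(1/N)$, as its kernel is tame.

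By the moment formula for such integrals \cite[Chapter 12]{LP}, $\E[\mathcal I_p^n\mid\sigma_p]$ is a sum over certain partitions of the $2n$ variables into blocks of size at least two. A partition with $j$ blocks contributes $N^j$ times the $\nu^j$-integral of the product of the $n$ integrands, with the variables of each block identified. Here $j\le n$. Each integral is at most a polynomial in $\sigma_p$: integrate first the blocks that contain only variables $r$, using one factor $g$ for each, and then the other blocks, using one factor $K$ for each. Hence $\mathcal I=O(N)$, and \eqref{eq:rho} follows.

\paragraph{Second step.}
Let $\varepsilon=-\rho+h\rho$, which is $O(1/N)$. The second identity in \eqref{eq:gh} gives $\rho+\varepsilon+K\varepsilon=\mathcal E\rho+O(N^{-2})$, where
\[
\mathcal E(p,q)=\frac1N\sum_{r\ne p,q}K(p,r)h(r,q)-(K\circ h)(p,q).
\]
The error $O(N^{-2})$ comes from the terms $q=p$ in $K(h\rho)$. The kernel $\mathcal E$ is bounded, because $K$, $h$ and $K\circ h$ are. For fixed $p$ and $q$ added to the rain, $\E|\mathcal E(p,q)|$ tends to $0$ by the law of large numbers and is at most $2(K\circ|h|)(p,q)$. Mecke's formula and dominated convergence give $\E^0\mathcal E^{\rm r}\to0$. By \eqref{eq:holder} with $n=1$,
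\begin{equation}\label{eq:eps}
\E^0|\rho+\varepsilon+K\varepsilon|=o(1/N).
\end{equation}

Let $\widehat L=(\sigma+\delta+\varepsilon)^+$, and write it as $\sigma+\delta+\varepsilon'$. We have
\[
0\le\varepsilon'-\varepsilon\le4\sigma|\delta/\sigma|^3+|\varepsilon|\indic{2|\varepsilon|>\sigma}.
\]
So $\varepsilon'-\varepsilon$ is $O(1/N)$ and, since $\sigma>0$, its mean is $o(1/N)$. For any $X=O(1/N)$, mass transport gives
\[
\E^0[KX]=\E^0[X\,K^T1]=\E^0X+O(N^{-3/2}).
\]
Thus \eqref{eq:eps} also holds for $\varepsilon'$. By \eqref{eq:T} and \eqref{eq:R},
\[
\widehat\sigma-\sigma=T(\delta+\varepsilon')-\sigma=\rho+\varepsilon'+K\varepsilon'+O(N^{-3/2}).
\]
This proves the first two claims of the proposition. Taking means, we also get $\E^0\rho+2\E^0\varepsilon'=o(1/N)$. As $\E^0\widehat L=1+\E^0\varepsilon'$, it remains to prove that
\begin{equation}\label{eq:goal}
N\E^0\rho\to-2\kappa .
\end{equation}

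\paragraph{The mean of $\rho$.}
Let $q_0$ be a peer born at the origin at time $0$, with size $\sigma\sim G$. Put $j(x,t)=k(x)\indic{0\le t<\sigma}$ and $v=-\bar G*m_{q_0}$, the convolution being in time. Then $v(x,t)$ is the average of $g(p,q_0)$ over the size of a peer $p$ with $x_p=x$ and $e_p=t$. Below, $(\cdot,\cdot)$ is the scalar product of $L^2(\R^{d+1})$.

We use Mecke's formula. For any $q$, let $D(q)$ be the compensated sum
\[
D(q)=N^{-1}\sum_{r\in\Psi}g(q,r)-\int g(q,r)\nu(\mathrm dr).
\]
When $p$ and $q$ are added to the rain, $\delta_p=D(p)+g(p,q)/N$ and $\delta_q=D(q)+g(q,p)/N$. The variables $D$ are centered, and
\[
N\E[D(p)D(q)]=\int g(p,r)g(q,r)\nu(\mathrm dr).
\]

In \eqref{eq:T}, the linear terms add up to $K\delta+(K^T1)\delta$. These two have the same mean by mass transport, namely
\[
\frac1N\,\E\int K(q,p)g(p,q)\nu(\mathrm dq)=\frac1N\,\E(j,v).
\]

Next consider $N\E^0\mathcal R(\delta)$. Its first two terms are equal by mass transport. For fixed locations and sizes, each term is of the form $N\int\E\psi(u,z_u)\D u$, where $u$ is the relevant difference of times and $z_u$ is $\delta_p$ or $\delta_p-\delta_q$. By homogeneity, this equals
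\[
\int\E\psi\big(u,\sqrt Nz_{u/\sqrt N}\big)\D u .
\]
Let $z$ be $D(p)$ in the first case, and $D(p)-D(q)$ with $e_q=e_p$ in the second. For fixed $u$, $\sqrt N(z_{u/\sqrt N}-z)\to0$ in $L^2$, by the continuity of time translations in $L^2(\nu)$. By \eqref{eq:psi}, the integrand is at most $(1+|u|)^{-2}$ times a polynomial in the sizes. Dominated convergence therefore allows us to replace $z_{u/\sqrt N}$ by $z$, also under the integrals over $x_q$ and the sizes. Since $\int\psi(u,z)\D u=z^2$, the variances cancel and only the covariance remains:
\[
\lim_{N\to\infty}N\E^0\mathcal R(\delta)=\int k_{pq}\,N\E[D(p)D(q)]\Big|_{e_q=e_p}\D x_q=\E(v,k*v).
\]
Here the middle term, which does not depend on $N$, is averaged over both sizes, and $k*v$ is a convolution in space.

Put $\theta=\hat k\Gamma/(1+\hat k\Gamma)$ and $\varphi_\sigma(\omega)=\int_0^\sigma e^{-i\omega t}\D t$. Then $\hat\jmath=\hat k\varphi_\sigma$ and $\hat v=-\theta\varphi_\sigma$. Also,
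\[
S(\omega):=\E|\varphi_\sigma(\omega)|^2=-\frac{2\,\mathrm{Im}\,\Gamma(\omega)}\omega,\qquad\int S\D\omega=2\pi .
\]
Since $|\theta|^2-2\,\mathrm{Re}\,\theta=|1+\hat k\Gamma|^{-2}-1$, Plancherel's formula gives
\begin{equation}\label{eq:planch}
N\E^0\rho\to\E[2(j,v)+(v,k*v)]=\frac1{(2\pi)^{d+1}}\iint\hat kS\Big(\frac1{|1+\hat k\Gamma|^2}-1\Big)\D\omega\D\xi .
\end{equation}
The integral converges absolutely, as $|\theta|\le\mathrm{const}\,|\hat k|$.

The dependence on $G$ disappears in the integration over $\omega$. Indeed, for real $\phi$ with $|\phi|<1$,
\[
\frac{-\mathrm{Im}\,\Gamma}{|1+\phi\Gamma|^2}=\sum_{n\ge1}(-\phi)^{n-1}(-\mathrm{Im}\,\Gamma^n).
\]
Each $\Gamma^n$ is the transform of a probability density on $(0,\infty)$, so Dirichlet's integral gives $\int-\mathrm{Im}\,\Gamma^n(\omega)\,\omega^{-1}\D\omega=\pi$. The bound $|\mathrm{Im}\,\Gamma^n|\le n|\mathrm{Im}\,\Gamma|$ justifies integration term by term, and
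\[
\frac1{2\pi}\int\frac{S(\omega)}{|1+\phi\Gamma(\omega)|^2}\D\omega=\sum_{n\ge1}(-\phi)^{n-1}=\frac1{1+\phi}.
\]
With $\phi=\hat k(\xi)$, the right-hand side of \eqref{eq:planch} becomes
\[
-\frac1{(2\pi)^d}\int\frac{\hat k^2}{1+\hat k}\D\xi=-2\kappa .
\]
This is \eqref{eq:goal}, and the proof is complete. \qed

\subsection{Table of Notation}

\begin{center}
\begin{tabular}{|l|l|}
\hline
$\Psi$, $\lambda$ & Rain of peers and its intensity\\ \hline
$G$, $F$ & Law and mean of the sizes\\ \hline
$f$, $a$, $k$ & Response function, its integral, and $f/a$\\ \hline
$\ell$, $c$ & Side of the cubes, lower bound on the rate within a cube\\ \hline
$x_p,b_p,\sigma_p,d_p,L_p$ & Location, birth time, size, death time, latency\\ \hline
$\chi_p$, $w_p$ & Indicator of life, residual size\\ \hline
$\Delta_p$, $\gamma_{pq}$ & Difference of residuals, dissipation\\ \hline
$Z$, $Z'$ & Numbers of zombies and antizombies in a cube\\ \hline
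$\M$, $\E^0$ & Mean per unit volume, Palm expectation of $\Psi$\\ \hline
$\beta$, $W$ & Stationary intensity and mean latency\\ \hline
$N$, $W_f$, $\kappa$ & Their fluid values, and the correction to $\beta$\\ \hline
\end{tabular}
\end{center}

\end{document}
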